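\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[margin=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[bookmarks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{An elementary proof of the minimality of the radial singularity in nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bousquet and Lamy proved that $x/|x|$ is the unique minimizer of the Oseen-Frank energy in the unit ball of $\R^3$, for its own boundary values, when $k_1\leq k_2+\delta\min(k_2,k_3)$, with a non-explicit $\delta>0$. We give a short proof which needs no regularity theory and yields the optimal value $\delta=1/8$. It rests on the observation that every competitor has a center around which almost every sphere carries tangential energy at least $8\pi$. The stability estimate conjectured by the same authors is obtained along the way.
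\end{abstract}

\section{Introduction}

Let $B_1$ be the unit ball of $\R^3$, and let $\mathbf k=(k_1,k_2,k_3)$ be the positive splay, twist and bend constants of a nematic liquid crystal. A director field $u\colon B_1\to\S^2$ has Oseen-Frank energy
\begin{align*}
E_{\mathbf k}(u)=\int_{B_1}\Big(k_1(\dv u)^2+k_2(u\cdot\curl u)^2+k_3|u\times\curl u|^2\Big)\,dx\,.
\end{align*}
The question considered here is whether the hedgehog $u_*(x)=x/|x|$ has least energy in the class
\begin{align*}
H^1_{u_*}(B_1;\S^2)=\big\lbrace u\in H^1(B_1;\R^3)\colon |u|=1\text{ a.e.},\ u=u_*\text{ on }\partial B_1\big\rbrace\,.
\end{align*}
Throughout the article, maps in this class are extended by $u_*$ outside $B_1$, so that they belong to $H^1_{\loc}(\R^3;\S^2)$.

Brezis, Coron and Lieb \cite{BCL86} showed that the Dirichlet energy
\begin{align*}
D(u)=\int_{B_1}|\nabla u|^2\,dx
\end{align*}
attains its minimum $8\pi$ at $u_*$ only, which settles the case $k_1=k_2=k_3$. Lin \cite{lin87} and Ou \cite{ou92} extended minimality and uniqueness to $k_1\leq k_2$. H\'elein \cite{helein87} found that minimality fails when $k_1>k_2+k_3/8$, and this is the exact threshold at which the second variation loses its sign \cite{CT90,KO92}. Recently, Bousquet and Lamy \cite[Theorem~1.1]{BL26} entered the gap between these two regimes: they proved that $u_*$ is the unique minimizer if $k_1\leq k_2+\delta\min(k_2,k_3)$, for some $\delta\in(0,1/8]$ obtained by compactness. We give a direct proof of their theorem, with $\delta=1/8$.

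\begin{thm}\label{t:min}
Let $k_1,k_2,k_3>0$ satisfy $k_1\leq k_2+\min(k_2,k_3)/8$. Then $E_{\mathbf k}(u)>E_{\mathbf k}(u_*)$ for every $u\in H^1_{u_*}(B_1;\S^2)$ other than $u_*$.
\end{thm}

In \cite[Theorem~1.2]{BL26} this range of constants is reached only for competitors which are continuous outside the origin. By H\'elein's result, $1/8$ cannot be increased, and for $k_3\leq k_2$ we now know that $u_*$ is minimizing if and only if $k_1\leq k_2+k_3/8$. The range $9k_2/8<k_1\leq k_2+k_3/8$ is not addressed here.

As in \cite{BL26}, minimality is deduced from a stability estimate for the Dirichlet energy.

\begin{thm}\label{t:stab}
For every $u\in H^1_{u_*}(B_1;\S^2)$ there is a point $a\in\overline B_1$ such that
\begin{align}\label{eq:stab}
\frac19\int_{\R^3}|\nabla u-\nabla u_*(\cdot-a)|^2\,dx\leq D(u)-D(u_*)\,.
\end{align}
The inequality is strict unless $u=u_*$.
\end{thm}

Since the left-hand side is continuous in $a$, this proves \cite[Conjecture~1.5]{BL26}. Bousquet and Lamy obtain an estimate of this type for maps with one singular point. To use it, they must know that minimizers of $E_{\mathbf k}$ have one singular point when $\mathbf k$ is close to $(1,1,1)$. That is the deep part of their proof. It is a blow-up argument which combines the small energy regularity theorem of \cite{HKL86}, the compactness theorem of \cite{HKL88}, the uniqueness theorem of \cite{BCL86}, and a theorem of Almgren and Lieb \cite{AL88} on entire minimizing harmonic maps. We replace all of these by the following fact, valid for every competitor. We write $\nabla_\tau$ for the tangential gradient on a sphere.

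\begin{prop}\label{p:center}
For every $u\in H^1_{u_*}(B_1;\S^2)$ there is a point $a\in\overline B_1$ such that
\begin{align}\label{eq:center}
e_{u,a}(r):=\int_{\partial B_r(a)}|\nabla_\tau u|^2\,d\mathcal H^2-8\pi\geq0\qquad\text{for a.e. }r>0\,.
\end{align}
\end{prop}

The bound \eqref{eq:center} is classical on spheres where $u$ has nonzero degree, but there may be no center for which almost all spheres have this property. Three aligned and unequally spaced singularities of degrees $+1,-1,+1$ give an example. We argue instead that if each singularity were enclosed in a sphere of energy less than $8\pi$, then the singularities could be split into disjoint groups of total degree zero, which the boundary condition forbids.

\begin{rem}\label{r:credit}
Proposition~\ref{p:center} is the new ingredient. Its proof adapts the uncrossing of cuts, a standard technique in graph theory; the closest version known to us is \cite[Lemma~1]{LM13}. The vector field $J$ below, and the reduction to finitely many singularities, are already used in \cite{BCL86} to bound the total energy. The way from \eqref{eq:center} to \eqref{eq:stab} through Hardy's inequality, and from there to Theorem~\ref{t:min}, is that of \cite[Lemmas~2.1, 2.2, 3.1 and \textsection3.2]{BL26}. Our main change in that part is to work on the whole of $\R^3$. This removes a boundary term, and with it the need to estimate $|a|$ and the loss in the constant. All these steps are proved below.
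\end{rem}

\subsubsection*{Organization of the article}
Section~\ref{s:stab} contains the proofs of Proposition~\ref{p:center} and Theorem~\ref{t:stab}. Theorem~\ref{t:min} is derived from them in Section~\ref{s:min}.

\section{Stability among all competitors}\label{s:stab}

We find the center $a$ first for maps with finitely many singularities, then for all maps by approximation. The estimate \eqref{eq:stab} is then a computation in polar coordinates around $a$.

\subsection{Finitely many singularities}

Let $\mathcal R$ be the set of maps $u\in H^1_{u_*}(B_1;\S^2)$ which are smooth in $\R^3\setminus\Sigma$ for some finite set $\Sigma\subset B_1$.

\begin{lem}\label{l:finite}
If $u\in\mathcal R$, then \eqref{eq:center} holds for some $a\in\Sigma$.
\end{lem}

\begin{proof}
In $\R^3\setminus\Sigma$, the vector field
\begin{align*}
J=\big(u\cdot(\partial_2u\times\partial_3u),\ u\cdot(\partial_3u\times\partial_1u),\ u\cdot(\partial_1u\times\partial_2u)\big)
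\end{align*}
satisfies $\dv J=3\det\nabla u=0$, because $|u|=1$. On a sphere which avoids $\Sigma$, with outer normal $n$ and direct orthonormal frame $(\tau_1,\tau_2,n)$, the component $J\cdot n=u\cdot(\partial_{\tau_1}u\times\partial_{\tau_2}u)$ is the Jacobian of the restriction of $u$. Hence
\begin{align}\label{eq:Jn}
2|J\cdot n|\leq|\nabla_\tau u|^2\,,
\end{align}
and the flux of $J$ through the sphere is $4\pi$ times the degree of that restriction. Let $d_b\in\mathbb Z$ be the degree of $u$ on small spheres around $b\in\Sigma$. The divergence theorem and the boundary condition give
\begin{align}\label{eq:total}
\sum_{b\in\Sigma}d_b=1\,.
\end{align}

By a \emph{cut-off} we mean a compactly supported Lipschitz function $\varphi\colon\R^3\to[0,1]$ which, near each point of $\Sigma$, is identically $0$ or identically $1$. We set
\begin{align*}
S(\varphi)=\lbrace b\in\Sigma\colon\varphi(b)=1\rbrace\,,\qquad P(\varphi)=\int_{\R^3}|J\cdot\nabla\varphi|\,dx\,,
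\end{align*}
and call $\varphi$ \emph{light} if $P(\varphi)<4\pi$. Applying the divergence theorem to $\varphi J$ outside small balls around the points of $\Sigma$, we get $\int_{\R^3}J\cdot\nabla\varphi\,dx=-4\pi\sum_{b\in S(\varphi)}d_b$. As the degrees are integers,
\begin{align}\label{eq:neutral}
\sum_{b\in S(\varphi)}d_b=0\qquad\text{if $\varphi$ is light.}
\end{align}
Moreover, if $\varphi,\psi$ are cut-offs, then so is $(\varphi-\psi)^+$, with $S((\varphi-\psi)^+)=S(\varphi)\setminus S(\psi)$, and
\begin{align}\label{eq:uncross}
P\big((\varphi-\psi)^+\big)+P\big((\psi-\varphi)^+\big)=\int_{\R^3}|J\cdot\nabla(\varphi-\psi)|\,dx\leq P(\varphi)+P(\psi)\,.
\end{align}

We claim that some $a\in\Sigma$ lies in no set $S(\varphi)$ with $\varphi$ light. Otherwise there are light cut-offs $\varphi_1,\dots,\varphi_\ell$ such that the sets $S(\varphi_i)$ cover $\Sigma$. Choose such a family with $\sum_i\#S(\varphi_i)$ as small as possible. Suppose that $S(\varphi_i)$ meets $S(\varphi_j)$ for some $i\neq j$. By \eqref{eq:uncross}, one of $(\varphi_i-\varphi_j)^+$ and $(\varphi_j-\varphi_i)^+$ is light, say the first. Putting it in place of $\varphi_i$ preserves the covering and lowers the sum, which is impossible. So the sets $S(\varphi_i)$ are pairwise disjoint, and summing \eqref{eq:neutral} over $i$ contradicts \eqref{eq:total}. This proves the claim.

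Now let $r>0$ be such that $\partial B_r(a)$ avoids $\Sigma$; only finitely many radii are excluded. For small $\e>0$, the function $\varphi_\e(x)=\min\lbrace1,(r+\e-|x-a|)^+/\e\rbrace$ is a cut-off with $a\in S(\varphi_\e)$, so it is not light. By \eqref{eq:Jn},
\begin{align*}
8\pi\leq2\lim_{\e\to0}P(\varphi_\e)=2\int_{\partial B_r(a)}|J\cdot n|\,d\mathcal H^2\leq\int_{\partial B_r(a)}|\nabla_\tau u|^2\,d\mathcal H^2\,,
\end{align*}
which is \eqref{eq:center}.
\end{proof}

\subsection{Arbitrary singularities}

The next lemma is a classical density result of Bethuel and Zheng. To cover the boundary condition in the exact form we use, we include the usual proof, which averages over the center of a projection as in \cite{HKL88}.

\begin{lem}[\cite{BZ88}]\label{l:dense}
The set $\mathcal R$ is dense in $H^1_{u_*}(B_1;\S^2)$ for the $H^1$ norm.
\end{lem}

\begin{proof}
Given $u$, take $w_j\in C^\infty(\R^3;\R^3)$, equal to $u_*$ outside $B_1$, with $w_j\to u$ in $H^1(B_1)$ and a.e. The measure of $G_j=\lbrace|w_j|<3/4\rbrace\subset B_1$ tends to $0$, hence so does $\e_j=\int_{G_j}|\nabla w_j|^2\,dx$. By Fubini's theorem,
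\begin{align*}
\int_{B_{1/4}}\bigg(\int_{G_j}\frac{|\nabla w_j|^2}{|w_j-p|^2}\,dx\bigg)dp\leq C\e_j\,.
\end{align*}
Sard's theorem thus provides a regular value $p_j\in B_{1/4}$ of $w_j$ at which the inner integral is $O(\e_j)$. The set $w_j^{-1}(p_j)\subset B_1$ is compact and discrete, so it is finite.

Fix $\theta\in C_c^\infty(B_{3/4};[0,1])$ with $\theta=1$ on $B_{1/2}$. The map $\Pi_j(y)=u_*(y-\theta(y)p_j)$ is smooth for $y\neq p_j$, satisfies $|\nabla\Pi_j(y)|\leq C/|y-p_j|$, and equals $y/|y|$ for $|y|\geq3/4$. Therefore $u_j=\Pi_j\circ w_j$ belongs to $\mathcal R$, tends to $u$ a.e., and $\int_{G_j}|\nabla u_j|^2\,dx\to0$. Outside $G_j$ we have $\nabla u_j=(\nabla u_*)(w_j)\nabla w_j$. The matrices $\mathbf 1_{B_1\setminus G_j}(\nabla u_*)(w_j)$ are uniformly bounded and tend to $\mathrm{Id}-u\otimes u$ a.e. in $B_1$. Hence $\nabla u_j\to(\mathrm{Id}-u\otimes u)\nabla u=\nabla u$ in $L^2(B_1)$.
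\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:center}]
Take $u_j\in\mathcal R$ converging to $u$, and let $a_j\in B_1$ be given by Lemma~\ref{l:finite}. Along a subsequence, $a_j\to a\in\overline B_1$. Then $u_j(a_j+\cdot)\to u(a+\cdot)$ in $H^1_{\loc}(\R^3)$, by continuity of translations. It follows that the nonnegative functions $e_{u_j,a_j}$ converge to $e_{u,a}$ in $L^1(0,R)$ for every $R>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:stab}}

\begin{proof}[Proof of Theorem~\ref{t:stab}]
Let $a$ be given by Proposition~\ref{p:center}, and let $v=u-u_*(\cdot-a)$. Since $u=u_*$ outside $B_1$,
\begin{align}\label{eq:decay}
|v(x)|\leq\frac{C}{1+|x|}\,.
\end{align}
In polar coordinates $x=a+r\omega$ we have $v=u-\omega$ and $\partial_rv=\partial_ru$. We compare the three quantities
\begin{align*}
A=\int_{\R^3}|\partial_ru|^2\,dx\,,\qquad T=\int_0^\infty e_{u,a}(r)\,dr\,,\qquad H=\int_{\R^3}\frac{|v|^2}{r^2}\,dx\,,
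\end{align*}
whose integrands are all nonnegative, by the choice of $a$.

For $R>2$, the ball $B_R(a)$ contains $B_1$, so that
\begin{align*}
\int_{B_R(a)}|\partial_ru|^2\,dx+\int_0^Re_{u,a}\,dr&=\int_{B_R(a)}|\nabla u|^2\,dx-8\pi R\\
&=D(u)-D(u_*)+\int_{B_R(a)}\frac{2\,dx}{|x|^2}-\int_{B_R}\frac{2\,dx}{|x|^2}\,.
\end{align*}
The difference of the last two integrals is nonpositive: the sets $B_R(a)\setminus B_R$ and $B_R\setminus B_R(a)$ have equal volume, with $|x|\geq R$ on the first and $|x|<R$ on the second. Letting $R\to\infty$, we obtain
\begin{align}\label{eq:AT}
A+T\leq D(u)-D(u_*)\,.
\end{align}

Next, the identity map of $\S^2$ satisfies $|\nabla_\omega\omega|^2=2$ and $-\Delta_\omega\omega=2\omega$, while $|v|^2=2-2u\cdot\omega$. For a.e. $r$, expanding the square and integrating by parts gives
\begin{align*}
\int_{\S^2}|\nabla_\omega v|^2\,d\omega=\int_{\S^2}\big(|\nabla_\omega u|^2-4u\cdot\omega+2\big)\,d\omega=e_{u,a}(r)+2\int_{\S^2}|v|^2\,d\omega\,.
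\end{align*}
We integrate in $r$ and add the radial derivative:
\begin{align}\label{eq:ATH}
\int_{\R^3}|\nabla v|^2\,dx=A+T+2H\,.
\end{align}

Finally, along a.e. ray we have $4r^2|\partial_rv|^2-|v|^2=|2r\partial_rv+v|^2-2\partial_r(r|v|^2)$, and $r|v|^2$ tends to $0$ at both ends by \eqref{eq:decay}. Integration in $r$ and $\omega$ yields Hardy's inequality in the form
\begin{align}\label{eq:hardy}
4A-H=\int_{\S^2}\int_0^\infty|2r\partial_rv+v|^2\,dr\,d\omega\geq0\,.
\end{align}

From \eqref{eq:ATH}, \eqref{eq:hardy}, $T\geq0$ and \eqref{eq:AT} we conclude that
\begin{align*}
\int_{\R^3}|\nabla v|^2\,dx\leq9A+T\leq9(A+T)\leq9\big(D(u)-D(u_*)\big)\,.
\end{align*}
If the two ends are equal, then the integral in \eqref{eq:hardy} vanishes, so $\sqrt r\,v$ is constant along a.e. ray. As $v$ is bounded, this forces $v=0$, that is, $u=u_*(\cdot-a)$. But $u=u_*$ outside $B_1$, hence $a=0$ and $u=u_*$.
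\end{proof}

\section{Minimality for the Oseen-Frank energy}\label{s:min}

For $u\in H^1_{u_*}(B_1;\S^2)$, we write $E_{\mathbf k}(u)=k_1I_1+k_2I_2+k_3I_3$, where $I_1$, $I_2$, $I_3$ are the integrals over $B_1$ of $(\dv u)^2$, $(u\cdot\curl u)^2$ and $|u\times\curl u|^2$. Since $\dv u_*=2/|x|$ and $\curl u_*=0$,
\begin{align}\label{eq:diff}
E_{\mathbf k}(u)-E_{\mathbf k}(u_*)=k_2I_2+k_3I_3-k_1\Lambda\,,\qquad\text{where }\Lambda=16\pi-I_1\,.
\end{align}
Thus $\Lambda$ is the amount of splay that $u$ saves, and we must bound it by the twist and the bend.

\subsection{Two lower bounds on the curl}

The first inequality below is due to Lin \cite{lin87}, see also \cite[Proposition~4]{ou92}. The second comes from Theorem~\ref{t:stab}.

\begin{lem}\label{l:curl}
If $u\in H^1_{u_*}(B_1;\S^2)$ and $u\neq u_*$, then
\begin{align*}
I_2\geq\Lambda\qquad\text{and}\qquad I_2+I_3>\frac98\Lambda\,.
\end{align*}
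\end{lem}

\begin{proof}
The expression $N(u)=(\dv u)^2+|\curl u|^2-|\nabla u|^2$ is twice the sum of the principal $2\times2$ minors of $\nabla u$. Its integral is therefore determined by the trace of $u$, and
\begin{align}\label{eq:null}
I_1+I_2+I_3-D(u)=\int_{B_1}N(u)\,dx=\int_{B_1}N(u_*)\,dx=8\pi\,.
\end{align}
At a.e. point $x$, choose direct orthonormal coordinates in which $u(x)=(0,0,1)$. The constraint $|u|=1$ gives $\nabla u_3(x)=0$. At that point, $N(u)=2(\partial_1u_1\partial_2u_2-\partial_1u_2\partial_2u_1)$ and
\begin{align*}
(\dv u)^2+(u\cdot\curl u)^2-2N(u)=(\partial_1u_1-\partial_2u_2)^2+(\partial_1u_2+\partial_2u_1)^2\geq0\,.
\end{align*}
Integrating and using \eqref{eq:null}, we get $I_1+I_2\geq16\pi$, which is the first inequality.

For the second, let $v=u-u_*(\cdot-a)$, with $a$ as in Theorem~\ref{t:stab}. Take $\chi\in C_c^\infty(\R^3)$ equal to $1$ near $0$. The maps $v_R=\chi(\cdot/R)v$ have compact support, so $\int_{\R^3}N(v_R)\,dx=0$. By \eqref{eq:stab} and \eqref{eq:decay}, $\nabla v_R\to\nabla v$ in $L^2(\R^3)$ as $R\to\infty$, whence $\int_{\R^3}N(v)\,dx=0$. Since $\curl v=\curl u$, Theorem~\ref{t:stab} and \eqref{eq:null} now give
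\begin{align*}
I_2+I_3=\int_{B_1}|\curl v|^2\,dx\leq\int_{\R^3}|\nabla v|^2\,dx<9\big(D(u)-8\pi\big)=9(I_2+I_3-\Lambda)\,,
\end{align*}
that is, $9\Lambda<8(I_2+I_3)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:min}}

\begin{proof}[Proof of Theorem~\ref{t:min}]
Let $u\neq u_*$. If $\Lambda<0$, the difference \eqref{eq:diff} is clearly positive. If $\Lambda\geq0$, set $m=\min(k_2,k_3)>0$. By Lemma~\ref{l:curl} and the assumption on $\mathbf k$,
\begin{align*}
k_2I_2+k_3I_3&\geq(k_2-m)I_2+m(I_2+I_3)\\
&>(k_2-m)\Lambda+\frac98m\Lambda=\Big(k_2+\frac m8\Big)\Lambda\geq k_1\Lambda\,,
\end{align*}
so \eqref{eq:diff} is positive in this case too.
\end{proof}

\end{document}
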